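\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf The Edge Dominating Set and Cycle Packing Problems\\
are Polynomial on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{5.5in}{{\bf Abstract:} \ The edge dominating set problem asks for
the fewest edges that touch every edge of a graph or, equivalently, for a
smallest maximal matching. The cycle packing and $K_r$-packing problems ask
for the largest number of vertex-disjoint cycles and of vertex-disjoint
$r$-cliques, respectively. All three are NP-complete on chordal graphs, and
their complexity on interval graphs has long been open. We solve them in
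polynomial time on interval graphs with $n$ vertices and $m$ edges: cycle
packing in $O(n^4)$ time, and edge domination and $K_r$-packing, with $r$
part of the input, in $O(n(n+m)^3)$ time. A single algorithm handles all
three. It uses a leftmost-first rule, like the one behind the path cover algorithm of
Asdre and Nikolopoulos, as a normal form for dynamic programming.
The method also solves edge domination on convex and circular-arc graphs,
and cycle packing on circular-arc graphs. In contrast, we prove that all
three problems are NP-complete on rooted directed path graphs, and hence on
strongly chordal graphs.

\bigskip
\noindent{\bf Keywords:} \ interval graphs, edge dominating set, minimum
maximal matching, cycle packing, clique packing, polynomial-time algorithms.}
\end{center}

\section{Introduction}

{\bf Framework--Motivation.} Maximum matchings can be found efficiently in
every graph, but two of the nearest relatives of this task are hard. The
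first is to find a maximal matching of minimum size. Yannakakis and Gavril
\cite{YG} proved that this is NP-hard, and that it is equivalent to edge
domination. The second is to pack larger objects than edges. This is already
NP-hard for triangles \cite{KH}. We study the following three problems.

\medskip\noindent Problem EDS: Given a graph $G$, find a smallest {\it edge
dominating set}, that is, a set of edges whose endpoints meet every edge of
$G$.

\smallskip\noindent Problem CP: Given a graph $G$, find a largest family of
vertex-disjoint cycles.

\smallskip\noindent Problem $K_r$P: Given a graph $G$ and an integer $r$,
find a largest family of vertex-disjoint cliques of size $r$.

\medskip
These problems have been studied on subclasses of chordal graphs since the
1990s. Horton and Kilakos \cite{HK} solved EDS on claw-free chordal graphs,
which include the proper interval graphs, and Hanaka \cite{Hanaka} has just
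proved it NP-complete on chordal graphs. On chordal graphs CP coincides with
$K_3$P and is NP-complete \cite{DK,GRCCW}, while Mani\'c and Wakabayashi
\cite{MW} solved it on proper interval graphs. Interval graphs lie between
these classes. To the best of our knowledge, neither a polynomial algorithm
nor a hardness proof was known there for any of the three problems.

A leftmost-first rule appears in the algorithm of Asdre and Nikolopoulos \cite{AN} for
the 1-fixed-endpoint path cover problem. It scans the intervals by their
right ends and, as a rule, spends the leftmost path endpoints it can use.
What remains then lies far to the right, where later vertices can still
reach it. A scan of this kind does not by itself solve our problems.
Consider the graph on $v_1,\ldots,v_7$ in which $v_6$ and $v_7$ are adjacent
to all other vertices, and the only further edges are $v_2v_3$ and $v_4v_5$.
A greedy scan takes the triangle $v_1v_6v_7$, and so loses both $v_2v_3v_6$
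and $v_4v_5v_7$. The leftmost-first rule cannot tell us {\it where} to form
cliques. We show that it does tell us {\it which} of the packed vertices to
put into each clique, and that this is enough: a solution obeying the rule
splits at its last vertex into two parts that cannot compete for a vertex.

\head{Contribution.} We define an allocation problem on intervals and solve
it in polynomial time. On an interval graph with $n$ vertices and $m$ edges,
this yields an $O(n^4)$ algorithm for CP and $O(n(n+m)^3)$ algorithms for
EDS and $K_r$P. In fact, we can pack cliques optimally when the vertices are
weighted and each clique earns an arbitrary function of its size. We extend
the algorithm for EDS to convex and circular-arc graphs, and the one for CP
to circular-arc graphs. Finally, we show that EDS, CP and $K_r$P, for each
fixed $r\geq3$, are NP-complete on rooted directed path graphs. This
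strengthens the hardness results for chordal graphs cited above.
Table~\ref{status} summarizes the picture.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
Class & EDS & CP\\
\hline
chordal & NP-complete \cite{Hanaka} & NP-complete \cite{DK,GRCCW}\\
strongly chordal & {\bf NP-complete} & {\bf NP-complete}\\
rooted directed path & {\bf NP-complete} & {\bf NP-complete}\\
interval & {\bf polynomial} & {\bf polynomial}\\
proper interval & polynomial \cite{HK} & polynomial \cite{MW}\\
\hline
circular-arc & {\bf polynomial} & {\bf polynomial}\\
\hline
\end{tabular}
\caption{\small Each of the first four classes contains the next one. The
entries in bold are proved here.}
\label{status}
\end{table}

\head{Related Work.} EDS is polynomial on bipartite permutation graphs,
which form a subclass of convex graphs, and on complements of chordal graphs
\cite{SMNRC}. Dahlhaus and Karpinski \cite{DK} decide in polynomial time
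whether a strongly chordal graph can be {\it partitioned} into $r$-cliques.
The difficulty in packing is to choose the vertices that are left out.
Guruswami et al.\ \cite{GRCCW} solved $K_r$P on cographs and $K_3$P on split
graphs. Krithika et al.\ \cite{KSSZ} proved CP fixed-parameter tractable in
the deletion distance to proper interval graphs. Optimal clique partitions
of interval graphs can be computed for certain submodular costs \cite{GJQ}
and for the cluster deletion objective \cite{KP}. Counting the cliques of
one given size is not an objective of either kind.

Several of our ingredients have earlier sources. Leftmost-first rules appear
before \cite{AN} in Glover's matching algorithm for convex graphs
\cite{Glover} and in the path cover algorithm of Arikati and Pandu Rangan
\cite{AR}. Splitting a normalized solution at its last element is Baptiste's
technique for scheduling jobs of equal length \cite{Bap99,Bap06}; see also
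\cite{CGLN}. Ioannidou et al.\ \cite{IMN} use a similar split to find
longest paths in interval graphs. Our recurrence belongs to this family. We
run it over an auxiliary digraph whose nodes also record a set of vertices
withheld from the packing. This lets us optimize an independent set and a
matching together, as edge domination requires.

\head{Road Map.} Section~2 collects the facts we need and introduces the
allocation problem. Section~3 gives the algorithm and the normal form behind
it. Section~4 analyzes the algorithm and applies it to interval graphs.
Section~5 treats convex, circular-arc and rooted directed path graphs, and
Section~6 lists some remaining questions.

\section{Theoretical Framework}

Input graphs are finite, simple and undirected. We write $[a,b]$ for the set
of integers from $a$ to $b$. The word {\it vertex} refers to the input, and
the word {\it node} to an auxiliary digraph or tree. An addition or
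comparison of weights counts as one step.

\subsection{Structural Properties of Interval Graphs}

An {\it interval graph} is the intersection graph of a finite family of
intervals of the real line. As in \cite{AN}, we work with the numbering
obtained by sorting the intervals by their right ends.

\begin{lemma}[Ramalingam and Pandu Rangan \cite{RR}]\label{order}
Every interval graph $G$ has a vertex ordering $\pi=(v_1,\ldots,v_n)$,
computable in linear time, in which $i<j<k$ and $v_iv_k\in E(G)$ imply
$v_jv_k\in E(G)$.
\end{lemma}

Let $\ell(v_k)$ be the least index of a vertex equal or adjacent to $v_k$.
For $i<k$, Lemma~\ref{order} shows that $v_iv_k\in E(G)$ if and only if
$\ell(v_k)\leq i$. We call the intervals $I(v_k)=[\ell(v_k),k]$ the {\it
standard model} of $G$, and put $K_x=\{v: x\in I(v)\}$. The set $K_x$
consists of $v_x$ and its later neighbors, so $\sum_x|K_x|=n+m$.

\begin{lemma}\label{model}
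In the standard model the following hold.
\begin{itemize}
\item[(i)] Each $K_x$ is a clique, and a clique whose least index is $x$ is
contained in $K_x$.
\item[(ii)] A set $R$ is independent if and only if $|R\cap K_x|\leq1$ for
all $x$.
\item[(iii)] The vertex set of every cycle contains a triangle.
\end{itemize}
\end{lemma}

\begin{proof}
If $v_i,v_k\in K_x$ and $i<k$, then $\ell(v_k)\leq x\leq i$, so the two
vertices are adjacent. The second half of (i) follows from the description
of $K_x$, and (ii) follows from (i). For (iii), let $v_x$ be the vertex of
least index on the cycle. It lies in $K_x$, and so do its two neighbors on
the cycle.
\end{proof}

\subsection{Interval Graphs and the Allocation Problem}

By Lemma~\ref{model}(iii), CP and $K_3$P are the same problem on interval
graphs. We next express EDS as a packing problem too. Let $\gamma'(G)$ be
the minimum size of an edge dominating set. Every maximal matching is edge
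dominating, and some maximal matching has exactly $\gamma'(G)$ edges
\cite{YG}. A {\it compatible pair} $(R,M)$ consists of an independent set
$R$ and a matching $M$ of $G-R$. The next lemma restates the vertex cover
formulation used in exact algorithms for EDS; see, for example, \cite{RB}.

\begin{lemma}\label{pair}
In every graph $G$ on $n$ vertices, the maximum of $|R|+|M|$ over compatible
pairs is $n-\gamma'(G)$. If $(R,M)$ attains it, then every maximal matching
of $G$ containing $M$ is a minimum edge dominating set. Some optimal pair
has $R$ a maximal independent set.
\end{lemma}

\begin{proof}
A maximal matching of size $\gamma'(G)$ and the set of its unmatched
vertices form a compatible pair of value $n-\gamma'(G)$. Conversely, let
$(R,M)$ be compatible and let $M'\supseteq M$ be a maximal matching. Every
edge of $M'-M$ contains one of the $n-|R|-2|M|$ vertices outside $R$ and
$M$. Hence $\gamma'(G)\leq|M'|\leq n-|R|-|M|$, which proves the first two
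claims. For the last, adding a vertex to $R$ forces us to drop at most one
edge of $M$.
\end{proof}

In each of our problems, then, we pack cliques while possibly withholding a
set of vertices. The following problem covers all of them.

\medskip\noindent Problem Allocation: The input has {\it positions}
$1,\ldots,T$ and vertices $v_1,\ldots,v_n$. Each vertex $v$ has an integer
weight $w(v)$ and a nonempty interval
$I(v)=[\ell(v),\rho(v)]\subseteq[1,T]$, and
$\rho(v_1)\leq\cdots\leq\rho(v_n)$. Put $K_x=\{v:x\in I(v)\}$. Each position
$x$ has a nonempty list $\cL_x$ of {\it options} $(B,j)$, where
$B\subseteq K_x$ and $j\geq0$ is an integer. Each option has an integer
value $f_x(B,j)$. An {\it allocation} consists of pairwise disjoint vertex
sets $R,Q_1,\ldots,Q_T$ such that
\[
Q_x\subseteq K_x\quad\mbox{and}\quad(R\cap K_x,|Q_x|)\in\cL_x
\qquad\mbox{for every }x.
\]
The task is to find an allocation, if there is one, that maximizes
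\[
\sum_{x=1}^T\Big(f_x(R\cap K_x,|Q_x|)+\sum_{v\in Q_x}w(v)\Big).
\]
In the applications, weights are zero unless we say otherwise.

\medskip
We represent the lists by an acyclic digraph $D$. It has a source $s$ with
$\pos(s)=0$ and a sink $t$ with $\pos(t)=T+1$. It also has a node $(x,B,i)$,
of position $x$, whenever $0\leq i\leq j$ for some $(B,j)\in\cL_x$. There
are two kinds of arcs.
\begin{itemize}
\item[$\circ$] A {\it slot} leads from $(x,B,i-1)$ to $(x,B,i)$. It has
position $x$ and value $0$, and it {\it accepts} the vertices of $K_x-B$.
\item[$\circ$] A {\it link} of value $f_x(B,j)$ leads from $(x,B,j)$ to
$(x+1,B',0)$ whenever $(B,j)\in\cL_x$ and $B\cap K_{x+1}=B'\cap K_x$. In
addition, a link of value $0$ leads from $s$ to each node $(1,B,0)$, and a
link of value $f_T(B,j)$ leads from $(T,B,j)$ to $t$ for each
$(B,j)\in\cL_T$.
\end{itemize}
The number of nodes of $D$ is denoted by $\sigma$. There are fewer than
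$\sigma$ slots.

A {\it filled path} is a directed path of $D$, possibly a single node, in
which every slot {\it carries} a vertex that it accepts, and no vertex is
carried twice. Its value is the total value of its arcs plus the total
weight of the vertices it carries.

\begin{lemma}\label{constant}
Let $P$ be a directed path of $D$ and $v$ a vertex. Among the nodes
$(x,B,i)$ of $P$ with $x\in I(v)$, either all have $v\in B$ or none has.
\end{lemma}

\begin{proof}
These nodes are consecutive on $P$. A slot does not change $B$. If a link
joins two of them, then $v\in K_x\cap K_{x+1}$, and the condition
$B\cap K_{x+1}=B'\cap K_x$ shows that $v\in B$ exactly when $v\in B'$.
\end{proof}

\begin{lemma}\label{paths}
Every allocation yields a filled $s$--$t$ path of the same value, and
conversely.
\end{lemma}

\begin{proof}
Given an allocation, visit the nodes $(x,R\cap K_x,i)$ for
$0\leq i\leq|Q_x|$, position by position, and put the vertices of $Q_x$ on
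the slots of position $x$. The required links exist by the definition of an
allocation.

Conversely, a filled $s$--$t$ path leaves each position $x$ from a node
$(x,B_x,j_x)$ with $(B_x,j_x)\in\cL_x$. Let $Q_x\subseteq K_x-B_x$ be the
set of the $j_x$ vertices carried at position $x$, and let
$R=\bigcup_xB_x$. Lemma~\ref{constant} gives $R\cap K_x=B_x$ for all $x$. So
these sets are disjoint and form an allocation. Both translations preserve
the value.
\end{proof}

We use two operations on filled paths. The second is named after the
operation of \cite{AN} that joins two paths through the vertex being
scanned.
\begin{itemize}
\item[$\circ$] {\tt Exchange} operation: two slots of a filled path trade
the vertices they carry.
\item[$\circ$] {\tt Bridge} operation: a filled path ending at a node $a$
and a filled path starting at a node $b$ are joined by a slot $(a,b)$, which
receives a new vertex.
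\end{itemize}

\section{The Algorithm}

A filled path from $p$ to $q$ is a {\it $k$-path} if every vertex $v_i$ that
it carries satisfies
\[
i\leq k\qquad\mbox{and}\qquad\ell(v_i)>\pos(p).
\]
The $0$-paths are the paths without slots, and every filled $s$--$t$ path is
an $n$-path. The algorithm scans $v_1,\ldots,v_n$. After scanning $v_k$, it
holds the best value $F_k(p,q)$ of a $k$-path for every pair of nodes. The
value $-\infty$ means that no such path exists.

\bigskip\noindent{\it Algorithm Maximum\_Allocation}

\smallskip\noindent{\it Input:} an instance of the allocation problem;

\smallskip\noindent{\it Output:} an allocation of maximum value, if one
exists;

\begin{enumerate}
\item Build the digraph $D$;
\item {\tt for} all nodes $p,q$ {\tt do}\\
\hspace*{1em}$F_0(p,q)=$ the largest value of a path from $p$ to $q$ without
slots;
\item {\tt for} $k=1$ {\tt to} $n$, and {\tt for} all nodes $p,q$ {\tt do}\\
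\hspace*{1em}$F_k(p,q)=F_{k-1}(p,q)$;\\
\hspace*{1em}{\tt if} $\pos(p)<\ell(v_k)$ {\tt then}\\
\hspace*{2em}{\tt for} each slot $(a,b)$ that accepts $v_k$ {\tt do}
\quad{\it\{bridge through $v_k$\}}\\
\hspace*{3em}$F_k(p,q)=\max\{F_k(p,q),\ F_{k-1}(p,a)+w(v_k)+F_{k-1}(b,q)\}$;
\item {\tt if} $F_n(s,t)=-\infty$ {\tt then} report that there is no
allocation;\\
{\tt else} retrace the choices that gave $F_n(s,t)$, and convert the
resulting path by Lemma~\ref{paths}.
\end{enumerate}

The table does not record which vertices a path has used. The first lemma
explains why a bridge nevertheless never uses a vertex twice.

\begin{lemma}\label{bridge}
Let $(a,b)$ be a slot that accepts $v_k$. Let $P_1$ be a $(k-1)$-path from
$p$ to $a$, where $\pos(p)<\ell(v_k)$, and let $P_2$ be a $(k-1)$-path from
$b$ to $q$. Bridging $P_1$ and $P_2$ through $v_k$ gives a $k$-path from $p$
to $q$.
\end{lemma}

\begin{proof}
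Put $x=\pos(a)=\pos(b)$. A vertex $v$ carried by $P_1$ sits at a position at
most $x$, so $\ell(v)\leq x$. A vertex $v$ carried by $P_2$ has
$\ell(v)>x\geq\pos(p)$. Thus no vertex is carried by both paths, and neither
carries $v_k$. All the vertices involved have index at most $k$ and left end
greater than $\pos(p)$.
\end{proof}

It remains to see that bridges produce enough paths. Call a filled path {\it
normal} if, whenever a slot $e$ carries $v_i$ and a later slot carries $v_j$
with $j<i$, we have $\ell(v_j)>\pos(e)$. This is the leftmost-first rule: of
the vertices that the path has yet to place, each slot takes the one of
least index whose interval contains its position.

\begin{lemma}\label{normal}
Every filled path can be made normal by exchanges. Its arcs, its set of
carried vertices and its value are unchanged.
\end{lemma}

\begin{proof}
Suppose that $e$ carries $v_i$, a later slot $e'$ carries $v_j$ with $j<i$,
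and $\ell(v_j)\leq\pos(e)$. Then
\[
\max\{\ell(v_i),\ell(v_j)\}\leq\pos(e)\leq\pos(e')\leq\rho(v_j)\leq\rho(v_i),
\]
so both positions lie in both intervals. Each of $v_i,v_j$ is accepted by
one of the two slots, and hence by both, according to Lemma~\ref{constant}.
Exchanging them therefore gives a filled path. The sequence of indices along
the path decreases lexicographically, so the process terminates.
\end{proof}

\begin{lemma}\label{split}
If a normal $k$-path from $p$ to $q$ carries $v_k$ on the slot $(a,b)$, then
its parts from $p$ to $a$ and from $b$ to $q$ are $(k-1)$-paths.
\end{lemma}

\begin{proof}
All other carried vertices have index less than $k$, which settles the first
part. By normality, every vertex $v$ on the second part has
$\ell(v)>\pos(b)$.
\end{proof}

\section{Correctness and Time Complexity}

We verify the meaning of the table by induction along the scan.

\begin{theorem}\label{main}
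For all $k$ and all nodes $p,q$, the entry $F_k(p,q)$ is the maximum value
of a $k$-path from $p$ to $q$. Algorithm Maximum\_Allocation solves the
allocation problem in $O(n\sigma^3)$ time and $O(n\sigma^2)$ space.
\end{theorem}

\begin{proof}
Step~2 settles $k=0$. Let $k\geq1$ and assume the claim for $k-1$. Every
finite value considered for $F_k(p,q)$ is the value of a $k$-path from $p$
to $q$, either because a $(k-1)$-path is a $k$-path or by
Lemma~\ref{bridge}. For the opposite inequality, let $P$ be any $k$-path
from $p$ to $q$. By Lemma~\ref{normal} we may take $P$ to be normal.

\smallskip{\bf Case A:} $P$ does not carry $v_k$. Then $P$ is a
$(k-1)$-path, so its value is at most $F_{k-1}(p,q)\leq F_k(p,q)$.

\smallskip{\bf Case B:} $P$ carries $v_k$ on a slot $(a,b)$. Then
$\pos(p)<\ell(v_k)$ and the slot accepts $v_k$, so Step~3 examines it. By
Lemma~\ref{split}, the value of $P$ is at most
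$F_{k-1}(p,a)+w(v_k)+F_{k-1}(b,q)\leq F_k(p,q)$.

\smallskip
This completes the induction. By Lemma~\ref{paths}, $F_n(s,t)$ is the
maximum value of an allocation. Step~1 takes $O(n\sigma^2)$ time. Step~2
computes longest paths in an acyclic digraph, in $O(\sigma^3)$ time. Step~3
fills $n\sigma^2$ entries and examines fewer than $\sigma$ slots for each.
If the best choice is stored with every entry, Step~4 fits within the same
bounds.
\end{proof}

Now let $G$ be an interval graph with its standard model, so that $T=n$.
Suppose that a clique $Q$ earns $c(|Q|)+\sum_{v\in Q}w(v)$, for given
integer functions $c$ and $w$ with $c(0)=0$. Give position $x$ the options
$(\emptyset,j)$ of value $c(j)$, for $0\leq j\leq|K_x|$. The nonempty sets
$Q_x$ of an allocation are disjoint cliques. Conversely, disjoint cliques
have distinct least indices, and by Lemma~\ref{model}(i) each can be placed
at its least index. So an optimal allocation is an optimal clique packing,
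and $\sigma=2n+m+2$.

Problem $K_r$P is the case in which $w=0$, $c(r)=1$ and $c(j)=0$ otherwise.
Here the options $(\emptyset,0)$ and $(\emptyset,r)$ suffice, which gives
the alternative bound $\sigma=O(rn)$. Taking $r=3$ solves CP. We have proved
the following.

\begin{theorem}\label{packing}
On an interval graph with $n$ vertices and $m$ edges, a family of disjoint
cliques with maximum total earnings can be found in $O(n(n+m)^3)$ time, for
arbitrary $c$ and $w$. In particular, $K_r$P is solvable within this bound,
and also in $O(r^3n^4)$ time. Problem CP is solvable in $O(n^4)$ time.
\end{theorem}

For edge domination, give position $x$ all options $(B,j)$ with
$B\subseteq K_x$, $|B|\leq1$ and $j\in\{0,2\}$, and set
\[
f_x(B,j)=|B\cap\{v_x\}|+j/2.
\]
By Lemma~\ref{model}, the set $R$ of an allocation is independent and the
nonempty sets $Q_x$ form a matching $M$ of $G-R$. Every compatible pair
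arises in this way, by placing each edge at its smaller index. A vertex
$v_x\in R$ is counted exactly once, at position $x$, so the value of the
allocation is $|R|+|M|$. Since $\sigma=3(2n+m)+2$, Lemma~\ref{pair} and
Theorem~\ref{main} give our second main result.

\begin{theorem}\label{eds}
A minimum maximal matching, and thus a minimum edge dominating set, of an
interval graph with $n$ vertices and $m$ edges can be found in
$O(n(n+m)^3)$ time.
\end{theorem}

\section{Related Results on Convex, Circular-arc and Rooted Directed Path
Graphs}

We first carry the algorithm over to two further classes. We then show that
the problems become hard once the line is replaced by a rooted tree.

\subsection{Convex Graphs}

A bipartite graph $G=(X,Y;E)$ is {\it convex} if $X$ can be identified with
$[1,T]$ so that each $y\in Y$ has an interval $I(y)$ as its neighborhood.
Such an ordering can be found in linear time \cite{BL}. We delete isolated
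vertices and take $Y$ as the vertex set of an allocation instance, so that
$K_x$ is the neighborhood of $x$.

Position $x$ gets the option $(\emptyset,0)$ of value $1$. For every
nonempty set of the form
\[
B=\{y\in K_x: I(y)\subseteq[a,b]\},\qquad 1\leq a\leq x\leq b\leq T,
\]
it also gets the options $(B,j)$ for $j\in\{0,1\}$, of value
$j+|\{y\in B:\rho(y)=x\}|$.

An allocation defines the independent set
$R^*=R\cup\{x\in X:R\cap K_x=\emptyset\}$ and the matching
$M=\{xy:Q_x=\{y\}\}$. These are compatible, and the value of the allocation
is $|R^*|+|M|$.

Conversely, let $(R^*,M)$ be a compatible pair with $R^*$ a maximal
independent set. Put $R=R^*\cap Y$, and let $Q_x$ consist of the partner of
$x$ in $M$, if any. By maximality, $x\in R^*$ exactly when
$R\cap K_x=\emptyset$, and $y\in R$ exactly when $I(y)$ avoids $R^*$. So for
$x\notin R^*$, the set $R\cap K_x$ is nonempty and has the displayed form,
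with $[a,b]$ the maximal interval of $X-R^*$ containing $x$. We obtain an
allocation of value $|R^*|+|M|$. As $\sigma=O(T^3)$, Lemma~\ref{pair} and
Theorem~\ref{main} apply.

\begin{theorem}
EDS is solvable in polynomial time on convex graphs.
\end{theorem}

\subsection{Circular-arc Graphs}

In the {\it circular} allocation problem, $I(v)$ is a sequence of distinct
positions $\ell(v),\ell(v)+1,\ldots,\rho(v)$ taken modulo $T$, and no order
of the vertices is assumed. Options, allocations, values and the number
$\sigma$ are defined as before.

\begin{lemma}\label{circle}
The circular allocation problem is solvable in polynomial time in $n$ and
$\sigma$.
\end{lemma}

\begin{proof}
Say that a vertex $v\in Q_x$ {\it waits} at the positions that strictly
precede $x$ in the sequence $I(v)$. Take an optimal allocation with the
fewest pairs $(v,z)$ such that $v$ waits at $z$. We claim that there is a
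position at which no vertex waits.

Otherwise, choose for each $x$ a vertex $u_x$ that waits at $x$, and define
$h(x)$ by $u_x\in Q_{h(x)}$. The map $h$ has a cycle $C$. The vertices $u_x$
with $x\in C$ are distinct, because $h$ is injective on $C$. Move each of
them from $Q_{h(x)}$ to $Q_x$. This preserves $R$, all sizes $|Q_x|$ and the
union of the sets $Q_x$, and so it preserves the value. But the amount of
waiting decreases. This proves the claim.

We guess such a position and rotate the numbering to make it $T$. Let $Z$ be
the set of vertices whose sequence steps from $T$ to $1$. We also guess
$W=R\cap Z$. Since $Z\subseteq K_T$, this set is $B\cap Z$ for some option
$(B,j)\in\cL_T$. There are thus at most $\sigma$ guesses in all.

For each guess, delete $W$ and shorten the sequence of each $v\in Z-W$ to
$[\ell(v),T]$. At each position $x$, keep only the options $(B,j)$ with
$B\cap Z=W\cap K_x$, and replace $B$ by $B-Z$ without changing the value.
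Discard the guess if a list becomes empty. Otherwise, after sorting, we have
an ordinary instance. Adding $W$ to $R$ turns its allocations into exactly
those circular allocations in which $R\cap Z=W$ and no vertex waits at $T$,
and it preserves values. Theorem~\ref{main} now applies.
\end{proof}

A {\it circular-arc graph} is the intersection graph of arcs of a circle. A
model by closed arcs with $2n$ distinct endpoints can be found in linear
time \cite{McC}. As positions we take, clockwise, the endpoints and one
point in each gap between consecutive endpoints. Then arcs share a point
exactly when they share a position, and they cover the circle exactly when
they cover all positions.

For EDS we use the options $(B,j)$ with $|B|\leq1$ and $j\leq n$ even, of
value $|\{v\in B:\rho(v)=x\}|+j/2$. Each $Q_x$ is a clique of even size and
splits into edges. Conversely, each edge of a matching can be placed at a
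position shared by its two arcs. Hence optimal allocations give optimal
compatible pairs.

For CP we must deal with cycles that go around the circle. A {\it local
triangle} is a set of three arcs with a common point. A {\it ring} is a set
of arcs that covers the circle, such that no point lies in three of them and
no two of them cover the circle.

\begin{lemma}\label{rings}
(i) Every induced cycle is a local triangle or a ring. (ii) Every ring
contains the vertex set of a cycle. (iii) The union of two disjoint rings
contains two disjoint local triangles.
\end{lemma}

\begin{proof}
(i) Let $C$ be an induced cycle that is not a local triangle. Then no point
lies in three of its arcs. If $C$ missed a point of the circle, it would be
an induced cycle of intervals. It would then be a triangle, and three
pairwise intersecting intervals share a point. So $C$ covers the circle.
Suppose that two of its arcs $a,b$ do so. Then they intersect, and every
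edge of $C$ contains $a$ or $b$, since no point lies in three arcs. Hence
$C$ is a triangle. Its third arc is connected, lies in $a\cup b$ and meets
both, so it meets $a\cap b$, a contradiction.

(ii) Take a minimal subset of the ring that covers the circle. It has at
least three arcs, and their clockwise ends cut the circle into closed {\it
segments}. Some arc of the subset extends beyond the start of a given
segment, and so contains the whole segment. The arc that ends where this
segment ends must also contain it, for otherwise it would lie inside the
segment and be redundant. We assign this arc to the segment. Arcs assigned
to consecutive segments intersect, so they form a cycle.

(iii) Apply this construction to both rings, and color the cut points of one
red and those of the other blue. Three red and three blue points form, up to
rotation, one of the patterns
\[
r\underline{r}rb\underline{b}b,\qquad
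r\underline{r}br\underline{b}b,\qquad
\underline{r}rb\underline{b}rb,\qquad
\underline{r}br\underline{b}rb.
\]
Let $x$ be the underlined red point and $y$ the underlined blue point. Both
parts of the circle strictly between $x$ and $y$ contain points of both
colors. Hence no segment of either ring contains both $x$ and $y$. Each of
$x$ and $y$ lies in three segments, and the arcs assigned to them form the
two triangles.
\end{proof}

Let $\tau_0$ be the maximum number of disjoint local triangles. Let $\tau_1$
be the maximum number of disjoint local triangles that avoid some ring, with
$\tau_1=-\infty$ if there is no ring. The cycles of a packing may be taken
to be induced, so by Lemma~\ref{rings} the optimum of CP is
$\max\{\tau_0,\tau_1+1\}$.

Both numbers are optima of circular allocation instances whose options
$(B,j)$ have $j\leq n$ divisible by $3$ and value $j/3$. For $\tau_0$ we
allow only $B=\emptyset$. For $\tau_1$ we allow the sets $B\subseteq K_x$ of
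size one or two that do not cover the circle. Two arcs that cover the circle
share a position, so these options force $R$ to be a ring, and they permit
every ring. Lemma~\ref{circle} gives the next result.

\begin{theorem}
EDS and CP are solvable in polynomial time on circular-arc graphs.
\end{theorem}

\subsection{Rooted Directed Path Graphs}

A {\it rooted directed path graph} is the intersection graph of paths in a
rooted tree, each running from a node to one of its ancestors or consisting
of a single node. These graphs include the interval graphs and are strongly
chordal \cite{BLS}. Paths of a tree have the Helly property, so the members
of a clique share a node. Matching, independent set and domination are still
solved greedily on this class \cite{BR}.

We reduce from the following problem. Selection problems of this kind were
shown to be hard by Arkin et al.\ \cite{Arkin}; we include a short proof.

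\medskip\noindent Problem Pair Cover: Given $\mu$ pairs of nonempty
intervals whose union is $[1,T]$, can one interval be chosen from each pair
so that the chosen intervals cover $[1,T]$?

\begin{lemma}\label{cover}
Pair Cover is NP-hard, even when $T$ is written in unary.
\end{lemma}

\begin{proof}
Take a CNF formula with nonempty clauses in which every variable occurs with
both signs. Create a point for each clause and a point for each occurrence
of a literal. Order the points so that the occurrences of each literal form
an interval, its {\it block}. Each variable gives the pair of its two
blocks. Each occurrence gives a pair of one-point intervals: its own point,
and the point of its clause.

Given a satisfying assignment, choose the blocks of the true literals, the
clause point for each true occurrence, and the own point for each false
occurrence. This is a cover. Given a cover, make the literals of the chosen
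blocks true. Each clause point is chosen by some occurrence. The point of
that occurrence must then be covered by its block, so the clause is
satisfied.
\end{proof}

Fix an instance of Pair Cover, and regard its $2\mu$ intervals
$J=[\alpha_J,\beta_J]$ as distinct objects. Both reductions start from the
same tree.

List the $2\mu$ numbers $\alpha_J-1$. At least one of them is $0$; replace
one such entry by $T$. Take a path $d_0,d_1,\ldots,d_{2\mu}$ rooted at
$d_{2\mu}$, and give $d_1,\ldots,d_{2\mu}$ these numbers, in nondecreasing
order, as their {\it levels}. For each pair add a child $y$ of $d_0$. For
each interval $J$ of that pair add a child $q_J$ of $y$ and a child $p_J$ of
$q_J$.

Each $J$ contributes two vertices, called {\it carriers}. The carrier
$g_J^+$ starts at $p_J$ and has {\it reach} $\beta_J$. The carrier $g_J^-$
starts at $q_J$ and has reach $\alpha_J-1$. A carrier runs up to $d_0$ and
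then through all nodes $d_i$ whose level is at most its reach. For a set
$\cS$ of intervals, put
\[
\Gamma(\cS)=\{g_J^+:J\in\cS\}\cup\{g_J^-:J\notin\cS\}.
\]

\begin{lemma}\label{spine}
The carriers of $\Gamma(\cS)$ can be assigned bijectively to
$d_1,\ldots,d_{2\mu}$, each to a node it contains, if and only if $\cS$
covers $[1,T]$.
\end{lemma}

\begin{proof}
Sorting the reaches and the levels shows that the assignment exists exactly
when, for each $\theta\in[1,T]$, there are at least as many reaches as
levels in $[\theta,T]$. Let $b$ be the number of intervals with
$\alpha_J>\theta$. The number of such levels is $b+1$. The number of such
reaches is $b+|\{J\in\cS:\theta\in J\}|$.
\end{proof}

\head{Edge domination.} The graph $G_1$ consists of the carriers and the
following paths. For each $J$ we add $o_J=\{p_J,q_J\}$ and $u_J=\{q_J,y\}$,
where $y$ is the parent of $q_J$. Each of the $6\mu$ nodes $z$ of the form
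$p_J$, $q_J$ or $d_i$ with $i\geq1$ receives a new child $z'$. For it we add
the {\it guard} $e(z)=\{z,z'\}$ and the pendant vertex $\{z'\}$.

\begin{lemma}\label{hardeds}
$G_1$ has a maximal matching with at most $6\mu$ edges if and only if the
Pair Cover instance is solvable.
\end{lemma}

\begin{proof}
Let $\cS$ be a solution. For $J\in\cS$, match $e(p_J)$ with $o_J$ and
$e(q_J)$ with $g_J^-$. For $J\notin\cS$, match $e(p_J)$ with $g_J^+$ and
$e(q_J)$ with $u_J$. Match $\Gamma(\cS)$ with the guards $e(d_i)$ by
Lemma~\ref{spine}. The unmatched vertices are the pendant vertices, the
$u_J$ with $J\in\cS$, and the $o_J$ with $J\notin\cS$. These paths are
pairwise disjoint, so the matching is maximal. It has $6\mu$ edges.

Conversely, let $M$ be a maximal matching with $|M|\leq6\mu$. Every guard is
matched, because it has a pendant neighbor. The $6\mu$ guards are pairwise
nonadjacent, so every edge of $M$ contains exactly one guard. Each of the
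$2\mu$ disjoint cliques $C_J=\{o_J,u_J,g_J^+,g_J^-\}$ has at least three
matched vertices. It follows that each has exactly three, and that every
guard is matched into one of these cliques.

The guards $e(p_J)$ and $e(q_J)$ can only be matched into $C_J$. The third
matched vertex of $C_J$ is therefore matched to some $e(d_i)$, and is a
carrier. Let $\cS$ be the set of intervals $J$ for which this carrier is
$g_J^+$. By Lemma~\ref{spine}, $\cS$ covers $[1,T]$. If $J\in\cS$, then
$e(p_J)$ must be matched with $o_J$, so the unmatched vertex of $C_J$
contains the node $y$ of its pair. Unmatched vertices are nonadjacent, so
$\cS$ contains at most one interval of each pair. Thus $\cS$ extends to a
solution.
\end{proof}

\head{Clique packing.} Fix $r\geq3$. The graph $G_2$ consists of the
carriers and the following paths. For each $J$ we add $a_J=\{p_J\}$, a set
$O_J$ of $r-2$ copies of $\{p_J,q_J\}$, and $u_J=\{q_J,y\}$. For each node
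$z$ of the form $y$ or $d_i$ with $i\geq1$, we add a set $A_z$ of $r-1$
copies of $\{z\}$.

\begin{lemma}\label{hardpack}
$G_2$ has $5\mu$ disjoint $r$-cliques if and only if the Pair Cover instance
is solvable.
\end{lemma}

\begin{proof}
Let $\cS$ be a solution. For a pair $\{J,J'\}$ with $J\in\cS$ and node $y$,
take the cliques
\[
O_J\cup\{u_J,g_J^-\},\qquad O_{J'}\cup\{a_{J'},g_{J'}^+\},\qquad
A_y\cup\{u_{J'}\}.
\]
By Lemma~\ref{spine}, the carriers of $\Gamma(\cS)$ complete the sets
$A_{d_i}$ to $2\mu$ further cliques.

Conversely, consider a packing of $5\mu$ cliques. The {\it private} vertices
of a pair are those of $A_y$, together with $a_J$, $u_J$ and the members of
$O_J$ for its two intervals $J$. There are $3r-1$ of them, and their only
other neighbors are the four carriers of the pair. A clique {\it belongs} to
the pair if it contains one of its private vertices. Each of the nodes $p_J$
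and $q_J$ lies on only $r-1$ paths other than carriers. Hence:
\begin{itemize}
\item[$(*)$] an $r$-clique containing $a_J$ contains $g_J^+$, and an
$r$-clique meeting $O_J$ contains $g_J^+$ or $g_J^-$.
\end{itemize}

Suppose that $\kappa$ cliques belong to a given pair, and that together they
use $c$ carriers. If $c=0$, then by $(*)$ at most $r+1$ vertices are usable,
so $\kappa\leq1$. If $c=1$, then some $a_J$ is unusable, so $\kappa\leq2$.
In general $r\kappa\leq3r-1+c$, so $\kappa\leq3$ for $c\in\{2,3\}$ and
$\kappa\leq4$ for $c=4$. In every case
\begin{equation}\label{local}
\kappa+\tfrac23(4-c)\leq\tfrac{13}{3},
\end{equation}
with equality only if $c=2$ and $\kappa=3$.

Give each carrier the charge $2/3$, and each member of a set $A_{d_i}$ the
charge $1/(3(r-1))$. A clique that belongs to no pair either consists of one
carrier and one whole set $A_{d_i}$, and has charge $1$, or contains at
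least two carriers, and has charge more than $1$. The total charge available
to such cliques is $\sum\frac23(4-c)+\frac23\mu$, where the sum is over the
pairs. By (\ref{local}), the packing has at most
$\frac{13}{3}\mu+\frac23\mu=5\mu$ cliques.

So equality holds throughout. Every pair has $c=2$ and $\kappa=3$, and the
other $2\mu$ carriers are assigned bijectively to $d_1,\ldots,d_{2\mu}$.
Moreover, exactly one private vertex of each pair is unused. By $(*)$, the
cliques of a pair therefore use one carrier of each of its intervals, since
otherwise some $a_J$ and all of $O_J$ would be unused. They also use at
least one carrier $g_J^+$, since otherwise both vertices $a_J$ would be
unused. The assigned carriers thus form a set $\Gamma(\cS)$ in which $\cS$
has at most one interval from each pair. By Lemma~\ref{spine}, $\cS$ covers
$[1,T]$, and so it extends to a solution.
\end{proof}

Both graphs are built in polynomial time, along with their path models, and
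the decision problems are in NP. In a chordal graph the vertex set of every
cycle contains a triangle, so the case $r=3$ applies to CP.
Lemmas~\ref{cover}, \ref{hardeds} and~\ref{hardpack} now give the following.

\begin{theorem}
The decision versions of EDS, of CP, and of $K_r$P for every fixed $r\geq3$
are NP-complete on rooted directed path graphs, even when a path model is
given. In particular, they are NP-complete on strongly chordal graphs.
\end{theorem}

\section{Concluding Remarks}

Edge domination, cycle packing and $K_r$-packing are polynomial on interval
graphs and NP-complete on rooted directed path graphs. On the latter class,
packing $r$-cliques is therefore hard although partitioning into $r$-cliques
is easy \cite{DK}.

We have not tried to optimize the running times, and the bound for edge
domination in particular may be far from best possible. Our reductions use
trees with many leaves, so they leave open the case of a host tree with a
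bounded number of leaves. We also do not settle $K_r$-packing for general
$r$ on circular-arc graphs, where a clique need not have a common point.
Finally, Lemma~\ref{normal} depends on the interval model, and we do not
know whether edge domination is polynomial on permutation graphs or on
cocomparability graphs.

\end{document}
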